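\documentclass[11pt]{article}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{Tr}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Ma}{\mathcal{M}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Ka}{\mathcal{K}}
\newcommand{\Ba}{\mathcal{B}}
\newcommand{\Qa}{\mathcal{Q}}
\newcommand{\Na}{\mathcal{N}}
\newcommand{\Oa}{\mathcal{O}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\ua}{\underline{a}}
\newcommand{\oa}{\overline{a}}
\newcommand{\ub}{\underline{b}}

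\title{On strong solutions of Wishart diffusions with singular initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Wishart equation $dX=X^{1/2}dB+dB'X^{1/2}+\alpha I\,dt$ on the cone of positive semi-definite $r\times r$ matrices. Its strong solvability from an initial matrix of low rank, such as the null matrix, has remained open since the equation was introduced by Bru. We prove that for $\alpha\geq r$ there is a unique strong solution from every initial matrix. Moreover, the distance between the square roots of two solutions cannot increase in mean square, and the threshold $r$ is optimal for this estimate. We extend the uniqueness theorem to state-dependent coefficients, with applications to affine, Jacobi and Riccati diffusions. We also obtain a strong convergence rate for an explicit, positivity-preserving discretisation. The proofs combine trace and Liouville-type formulae for a pair of solutions with an inequality for the matrix modulus.
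\end{abstract}

{\footnotesize\setcounter{tocdepth}{2}\tableofcontents}

\section{Introduction}

Fix an integer $r\geq1$. The real $r\times r$ matrices form the space $\Ma_r$, and $\Sa_r\supset\Sa_r^0\supset\Sa_r^+$ stand for the symmetric, positive semi-definite and positive definite ones. Inequalities between symmetric matrices refer to the cone $\Sa^0_r$. The transpose of $M$ is $M'$. We use the inner product $\langle M,N\rangle=\tr(M'N)$, its norm $\|\cdot\|$, and the spectral norm $\|\cdot\|_2$. The root $x^{1/2}$ of $x\in\Sa_r^0$ is always taken in $\Sa^0_r$, and $|M|:=(M'M)^{1/2}$. The Hellinger distance on $\Sa_r^0$ is
\[
\dist(x,\overline x):=\|x^{1/2}-\overline x^{1/2}\|.
\]

\subsection{Description of the Model}

Let $B_t$ be an $r\times r$ matrix of independent Brownian motions. Given $A\in\Ma_r$ and $b\in\Sa_r^0$, the Wishart equation is
\begin{equation}\label{W}
dX_t=X_t^{1/2}\,dB_t+dB_t'\,X_t^{1/2}+(b+AX_t+X_tA')\,dt,\qquad X_0=x\in\Sa_r^0 .
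\end{equation}
Bru's basic model \cite{Bru} is the case $A=0$, $b=\alpha I$. We also consider the equation with variable coefficients
\begin{equation}\label{GW}
dX_t=X_t^{1/2}\,dB_t\,G(X_t)+G(X_t)'\,dB_t'\,X_t^{1/2}+F(X_t)\,dt .
\end{equation}
Solutions are always continuous, adapted and $\Sa_r^0$-valued.

When $b\geq(r-1)I$, equation \eqref{W} has a global weak solution from every $x\in\Sa_r^0$, and this solution is unique in law \cite{CFMT}. We ask whether it is determined by the Brownian motion.

\subsection{Background and Motivation}

For $r=1$ the answer is given by the theorem of Yamada and Watanabe \cite{YW}, whose proof does not extend to matrices; see the discussion in \cite{Pfaffel}. Bru \cite{Bru} obtained strong solutions for $\alpha\geq r+1$ when the initial matrix is invertible or has simple spectrum. The closest later result is due to Mayerhofer, Pfaffel and Stelzer \cite{MPS}. For \eqref{W} it requires $b\geq(r+1)I$ and $x\in\Sa_r^+$. The solution then never meets the boundary of the cone, and the coefficients are smooth along its path. Graczyk and Ma{\l}ecki \cite{GM} proved a spectral Yamada--Watanabe theorem, which concerns the equations for the eigenvalues and eigenvectors.

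There is also a literature on square-root equations in balls \cite{Swart,DeBlassie,LP}, and recent work on orthants \cite{XX} and simplices \cite{GuM}. In those models the singular terms are square roots of scalar functions. Near a matrix of rank at most $r-2$, the singular term is the square root of a whole matrix block.

We know of no published strong existence or pathwise uniqueness theorem for \eqref{W} with $r\geq2$ and $x=0$, however large the drift. Yet this is the usual starting point in random matrix theory. It is not enough that the solution enters $\Sa_r^+$ at once, since two solutions could separate at time zero. Nor is there a small parameter, because Bru's model started at zero is self-similar.

A related question concerns simulation. Ahdida and Alfonsi \cite{AA} gave exact sampling methods and schemes of high weak order. Strong rates are known for $r=1$, see e.g.\ \cite{DNS,HH}, but we know of none for $r\geq2$.

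A related work is the analysis of matrix Riccati diffusions by Bishop and Del Moral \cite{BD}. They control a matrix diffusion through scalar functionals whose It\^o correction is absorbed by the constant part of the drift. The main instance is their stochastic Liouville formula. For Bru's model it says that $\log\det X_t$ has drift $(\alpha-r-1)\tr(X_t^{-1})$.

We consider a pair of solutions and the functional $\dist(X_t,\overline X_t)^2$. The It\^o correction now uses $r$ units of the drift. The surplus $\alpha-r$ multiplies the Hessian of the log-determinant, and this term absorbs perturbations of the coefficients. A Liouville formula of the type used in \cite{BD} then controls the discretisation error.

Two classical facts from matrix analysis also enter. One is the modulus inequality of Araki and Yamagami \cite{AY}, in the two-sided form given by Kittaneh \cite{Kit}. The other is an infinitesimal form of the Wigner--Yanase--Lieb concavity theorem \cite{Lieb}. We include short proofs of both.

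\subsection{General Statements of the Main Results}

The following is a summary. Precise statements are in Section~\ref{sec-main}.

$\bullet$~~For $b\geq rI$, equation \eqref{W} has a unique strong solution from every $x\in\Sa_r^0$; see Theorem~\ref{theo-W}. In Bru's model with $\alpha\geq r$, two solutions driven by the same noise satisfy
\[
\EE\big[\dist(X_t,\overline X_t)^2\big]\leq\dist(X_0,\overline X_0)^2
\]
in every dimension and at all times.

$\bullet$~~For $\alpha<r$ this estimate fails, even with a factor $e^{\varrho t}$ on the right; see Proposition~\ref{prop-sharp}.

$\bullet$~~Pathwise uniqueness holds for \eqref{GW} under a condition that involves the coefficients only on the kernels of singular states; see Theorem~\ref{theo-GW}.

$\bullet$~~If $b\geq\alpha I$ with $\alpha>r$, an explicit splitting scheme converges strongly from every initial matrix, at any order below $\frac12\wedge\frac{\alpha-r+1}{4}$; see Theorem~\ref{theo-scheme}.

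We do not settle pathwise uniqueness in the remaining range $r-1\leq\alpha<r$. Proposition~\ref{prop-sharp} concerns only the contraction estimate.

\subsubsection{Article Organisation}

Section~\ref{sec-main} states the theorems, and Section~\ref{sec-ex} applies them to some classical models. Section~\ref{sec-flows} studies the square roots of a pair of solutions. The theorems are proved in Section~\ref{sec-proofs}. Some matrix computations are left to the Appendix.

\subsection{Some Basic Notation}

The letter $c$ denotes finite constants that may change between lines. They never depend on the regularisation parameter $\epsilon$ or on the time step $h$.

Let $\sB$ be a matrix of independent standard Gaussian variables, defined on an auxiliary space with expectation $\bE$. If $\sT$ is a linear map on $\Ma_r$, then $W=\sT(\sB)$ has covariance operator $\sC=\sT\sT^*$, and we set $\|\sT\|^2:=\bE\|W\|^2$. For a quadratic form $q$ on $\Ma_r$ we write $q[\sC]:=\bE\,q(W)$. This expression is linear in $\sC$, and it is increasing in $\sC$ when $q\geq0$. With $\sR_x(V):=Vx$, the covariance of $\sB G$ is $\sR_{G'G}$.

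For $Y\in\Sa_r^+$ the operator $\La_Y(H):=YH+HY$ is self-adjoint. Its inverse $\La_Y^{-1}(H)=\int_0^\infty e^{-sY}He^{-sY}ds$ preserves the order of $\Sa_r$. We set
\[
\sigma_Y(W):=\La_Y^{-1}(YW+W'Y),\qquad \Omega_Y(W):=\La_Y^{-1}(W-W').
\]
For $Y\in\Sa_r^0$ and $\epsilon>0$ we also use the regularised versions
\[
Y^\epsilon:=(Y^2+\epsilon I)^{1/2},\qquad \sigma^\epsilon_Y(W):=\La_{Y^\epsilon}^{-1}(YW+W'Y).
\]
The following bounds are checked in the Appendix. They also hold for $\epsilon=0$ when $Y>0$.
\begin{equation}\label{sig}
\|\sigma^\epsilon_Y(W)\|\leq\sqrt2\,\|W\|,\qquad
\bE\,\sigma_Y^\epsilon(\sB)^2\leq rI-\epsilon\,(Y^\epsilon)^{-2},\qquad
\bE\,\sigma_Y^\epsilon(\sB Y)^2\leq 2r\,Y^2 .
\end{equation}
Finally, the Araki--Yamagami--Kittaneh inequality states that for $M,N\in\Ma_r$,
\begin{equation}\label{AYK}
\big\||M|-|N|\big\|^2+\big\||M'|-|N'|\big\|^2\leq2\,\|M-N\|^2 .
\end{equation}

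\section{Formal Statement of the Main Results: Uniqueness and Approximation}\label{sec-main}

\subsection{Pathwise Uniqueness and Contraction Estimates}

We associate with the matrix $A$ the parameter
\[
\varrho:=\min_{a\in\mathbb R}\big(2a+8\|A-aI\|\big).
\]
In particular $\varrho=2a$ when $A=aI$.

\begin{theo}\label{theo-W}
Assume that $b\geq rI$. For every $x\in\Sa_r^0$, pathwise uniqueness holds for \eqref{W}, and there is a strong solution $\phi_t(x)$. For all $x,\overline x\in\Sa^0_r$ and $t\geq0$,
\begin{equation}\label{contr}
\EE\big[\dist(\phi_t(x),\phi_t(\overline x))^2\big]\leq e^{\varrho t}\,\dist(x,\overline x)^2 .
\end{equation}
\end{theo}

When $\varrho<0$, all solutions therefore synchronise at an exponential rate. The next result shows that the condition on the drift cannot be weakened in \eqref{contr}. Both statements are proved in Section~\ref{pf-W}.

\begin{prop}\label{prop-sharp}
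Let $A=0$ and $b=\alpha I$ with $r-1\leq\alpha<r$. For any $\vartheta\in\mathbb R$ there are $x,\overline x\in\Sa_r^+$ such that any two solutions from $x$ and $\overline x$, driven by the same Brownian motion, satisfy
\[
\EE\big[\dist(X_t,\overline X_t)^2\big]>e^{\vartheta t}\,\dist(x,\overline x)^2\qquad\text{for all small }t>0.
\]
\end{prop}

We now turn to \eqref{GW}. Let $\Oa$ be a relatively open subset of $\Sa_r^0$. Let $G:\Oa\to\Ma_r$ and $F:\Oa\to\Sa_r$ be locally Lipschitz for the distance $\dist$. This includes all maps that are locally Lipschitz in the usual sense. For singular $x\in\Oa$, let $\lambda(x)$ and $\Lambda(x)$ be the minimum and the maximum of $\|G(x)v\|^2$ over unit vectors $v\in\ker x$.

\begin{theo}\label{theo-GW}
Assume that for every singular $x\in\Oa$ and every unit vector $v\in\ker x$,
\begin{equation}\label{H}
v'F(x)v>r\,\lambda(x)+20\,r\,\big(\Lambda(x)-\lambda(x)\big).
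\end{equation}
Then two solutions of \eqref{GW} with the same Brownian motion and the same initial value in $\Oa$ coincide until they leave $\Oa$.
\end{theo}

The proof is in Section~\ref{pf-GW}. The last term in \eqref{H} vanishes when the noise is isotropic on the kernel. We have not tried to optimise the constant $20$.

\subsection{Strong Approximation Estimates}

Fix a step $h\in\,]0,1]$, and put $t_n=nh$ and $\widehat X_0=x$. For $t\in\,]t_n,t_{n+1}]$ define
\begin{equation}\label{scheme}
Z_t:=\widehat X_{t_n}^{1/2}e^{(t-t_n)A'}+\int_{t_n}^t dB_s\,e^{(t-s)A'},\qquad
\widehat X_t:=Z_t'Z_t+\int_0^{t-t_n}e^{sA}(b-rI)e^{sA'}ds .
\end{equation}
Each step requires one Gaussian matrix and one square root. When $A=0$ it reads
\[
\widehat X_{t_{n+1}}=\big(\widehat X_{t_n}^{1/2}+\Delta B_n\big)'\big(\widehat X_{t_n}^{1/2}+\Delta B_n\big)+h\,(b-rI),\qquad \Delta B_n:=B_{t_{n+1}}-B_{t_n}.
\]
Splittings of this kind were used for weak approximation in \cite{AA}.

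\begin{theo}\label{theo-scheme}
Assume that $b\geq\alpha I$ with $\alpha>r$, and let $0<\gamma<\frac12\wedge\frac{\alpha-r+1}{4}$. For any $x\in\Sa^0_r$ and $T<\infty$ there is a constant $c$ such that for all $h\in\,]0,1]$,
\[
\sup_{t\leq T}\EE\big[\dist(\phi_t(x),\widehat X_t)^2\big]^{1/2}+\sup_{t\leq T}\EE\|\phi_t(x)-\widehat X_t\|\leq c\,h^\gamma .
\]
\end{theo}

Section~\ref{pf-scheme} contains the proof. For $\alpha\geq r+1$, every order below $1/2$ is attained.

\section{Some Classical Matrix Diffusions}\label{sec-ex}

\subsection{The Matrix L\'evy Transform}

The modulus of a real Brownian motion $Z$ can be recovered from its L\'evy transform $\int\mathrm{sgn}(Z)\,dZ$. Theorem~\ref{theo-W} gives the matrix version of this fact.

\begin{cor}
Let $Z$ be an $n\times r$ Brownian matrix with $n\geq r$ and $Z_0=0$, and set $B_t:=\int_0^t|Z_s|^{-1}Z_s'\,dZ_s$. Then $|Z|=(Z'Z)^{1/2}$ is adapted to the completed filtration of $B$.
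\end{cor}

\begin{proof}
For almost every $s$, the matrix $Z_s|Z_s|^{-1}$ is well defined and has orthonormal columns. So $B$ is an $r\times r$ Brownian matrix by L\'evy's characterisation. By It\^o's formula, $Z'Z$ solves \eqref{W} with $A=0$ and $b=nI$.
\end{proof}

\subsection{Affine Diffusions}

Take $G=Q$ constant and invertible, and $F(x)=b+Ax+xA'+\Psi(x)$, where $\Psi$ is linear and maps $\Sa_r^0$ into itself. Weak solutions of \eqref{GW} exist when $b\geq(r-1)Q'Q$ \cite{CFMT}. Let $\kappa$ be the condition number of $Q'Q$. Condition \eqref{H} holds as soon as
\[
b\geq\alpha\,Q'Q\qquad\text{with}\qquad\alpha>r+20\,r\,(\kappa-1).
\]
The equation then has a unique strong solution from every $x\in\Sa^0_r$.

If $\Psi=0$ and only the law matters, the dependence on $\kappa$ can be removed. Let $\Phi$ solve \eqref{W} with $(b,A)$ replaced by $(Q'^{-1}bQ^{-1},Q'^{-1}AQ')$. Then $Q'\Phi Q$ has the required generator. So Theorem~\ref{theo-W} gives a strong realisation of the process whenever $b\geq rQ'Q$, and Theorem~\ref{theo-scheme} gives a strong rate whenever $b>rQ'Q$.

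\subsection{Jacobi and Riccati Diffusions}

Let $G(x)=g(x)$ and $F(x)=f(x)$ be defined by spectral calculus from locally Lipschitz scalar functions, as in \cite{GM}. Then \eqref{H} reduces to $f(0)>r\,g(0)^2$.

The Jacobi equation corresponds to $g(u)=\sqrt{1-u}$ and $f(u)=p-(p+q)u$ on $\Oa=\{0\leq x<I\}$. The drift of $\log\det(I-X_t)$ is $(q-r-1)\tr((I-X_t)^{-1})$ plus a constant. For $q\geq r+1$, McKean's argument \cite[Proposition 4.3]{MPS} shows that solutions stay in $\Oa$. Hence pathwise uniqueness holds from every $x\in\Oa$, including $x=0$, when $p>r$ and $q\geq r+1$.

For the Riccati diffusions of \cite{BD} without inflation and with $R=\rho I>0$, we have $G(x)=\frac\varepsilon2(R+xSx)^{1/2}$ or $G(x)=\frac\varepsilon2R^{1/2}$, and $F(x)=Ax+xA'+R-xSx$. Condition \eqref{H} becomes $\varepsilon<2/\sqrt r$.

\section{Square-Root Flows}\label{sec-flows}

\subsection{The Two-Point Drift}

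We treat the equations and the scheme together. A \emph{characteristic} is a triple $\chi=(Y,\sT,F)$, where $Y\in\Sa_r^0$, $\sT$ is a linear map on $\Ma_r$, and $F\in\Sa_r$. A process $X$ has the progressively measurable characteristics $\chi_t=(Y_t,\sT_t,F_t)$ if $Y_t=X_t^{1/2}$ and
\begin{equation}\label{char}
dX_t=Y_t\,\sT_t(dB_t)+\sT_t(dB_t)'\,Y_t+(F_t+AX_t+X_tA')\,dt .
\end{equation}
For $Y>0$ we write $W=\sT(\sB)$ and
\[
\mu(\chi):=\La_Y^{-1}\big(F-\bE\,\sigma_Y(W)^2\big).
\]
Since $dX=\La_Y(dY)+dY\,dY$, It\^o's formula gives, as long as $X_t>0$,
\begin{equation}\label{dY}
dY_t=\sigma_{Y_t}(\sT_t(dB_t))+\big[\mu(\chi_t)+\sigma_{Y_t}(Y_tA')\big]dt .
\end{equation}
For two characteristics with $Y_0,Y_1>0$, and $W_i=\sT_i(\sB)$, we define
\[
\Gamma(\chi_0,\chi_1):=\bE\|\sigma_{Y_1}(W_1)-\sigma_{Y_0}(W_0)\|^2+2\langle Y_1-Y_0,\mu(\chi_1)-\mu(\chi_0)\rangle .
\]
When $A=0$, this is the drift of the squared Hellinger distance between two processes driven by the same $B$.

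We need to differentiate these quantities with respect to $Y>0$ in a direction $H\in\Sa_r$. The derivative is denoted by $\partial$, and we set
\[
\zeta:=\La_Y^{-1}(H),\qquad \Ka:=\zeta^2+2\La_Y^{-1}(\zeta Y\zeta),\qquad \Ba:=\tr(Y^{-1}HY^{-1}H)=-\partial^2\log\det Y .
\]

\begin{lem}\label{lem-der}
For any fixed $F\in\Sa_r$ we have $\langle H,\partial\La_Y^{-1}(F)\rangle=-\langle F,\Ka\rangle$. In addition,
\begin{equation}\label{K}
\Ka\geq\zeta^2\geq0,\qquad 2\tr\Ka=\Ba,\qquad 2\tr(Y^2\Ka)=\|H\|^2,\qquad 4\|\zeta\|^2\leq\Ba .
\end{equation}
For any fixed $W\in\Ma_r$ we have $(\partial\sigma_Y)(W)=-\sigma_Y(\Omega_Y(W)H)$. For $N\in\Ma_r$,
\begin{equation}\label{dsig}
W\in\{NY,\,YN\}\quad\Longrightarrow\quad\|(\partial\sigma_Y)(W)\|\leq2\|N\|\,\|H\| .
\end{equation}
\end{lem}

The computation is in the Appendix. By \eqref{sig} and \eqref{dsig}, the derivative of $Y\mapsto\sigma_Y(YA')$ has norm at most $4\|A\|\|H\|$. This map is linear in $A$, and it equals $aY$ when $A=aI$. Since $\Sa_r^+$ is convex, we obtain
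\begin{equation}\label{lin}
2\langle Y_1-Y_0,\sigma_{Y_1}(Y_1A')-\sigma_{Y_0}(Y_0A')\rangle\leq\varrho\,\|Y_1-Y_0\|^2 .
\end{equation}

\subsection{A Transposition Lemma}

Each term on the left of \eqref{AYK} may exceed $\|M-N\|^2$. The point of the next lemma is that the two terms have the same mean along a Brownian perturbation of symmetric matrices.

\begin{lem}\label{lem-T}
If $b\geq rI$, then $\Gamma\big((Y_0,\Id,b),(Y_1,\Id,b)\big)\leq0$ for all $Y_0,Y_1\in\Sa_r^+$.
\end{lem}

\begin{proof}
Suppose first that $b=rI$. For fixed $W\in\Ma_r$ set
\[
f_W(s):=\big\||Y_1+sW|-|Y_0+sW|\big\|^2 .
\]
This function is smooth near $s=0$. As $(Y_i+sW)'=Y_i+sW'$, inequality \eqref{AYK} gives
\[
f_W(s)+f_{W'}(s)\leq2\|Y_1-Y_0\|^2=f_W(0)+f_{W'}(0).
\]
Therefore $f_W''(0)+f_{W'}''(0)\leq0$. The matrices $\sB$ and $\sB'$ have the same law, so $\bE f''_{\sB}(0)\leq0$.

Identifying powers of $s$ in $|Y+sW|^2=Y^2+s(YW+W'Y)+s^2W'W$, we find
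\[
|Y+sW|=Y+s\,\sigma_Y(W)+s^2\La_Y^{-1}\big(W'W-\sigma_Y(W)^2\big)+O(s^3).
\]
Since $\bE\,\sB'\sB=rI$, this shows that $\Gamma=\frac12\bE f''_{\sB}(0)\leq0$.

For general $b$, put $\beta=b-rI\geq0$ and $H=Y_1-Y_0$. By Lemma~\ref{lem-der}, the additional term in $\Gamma$ is
\[
2\langle H,\La_{Y_1}^{-1}(\beta)-\La_{Y_0}^{-1}(\beta)\rangle=-2\int_0^1\langle\beta,\Ka_s\rangle\,ds\leq0,
\]
where $\Ka_s$ is computed at $Y_0+sH$.
\end{proof}

\subsection{A Comparison Lemma}

Given constants $0\leq\ua\leq\oa$, $\ub>0$ and $k\geq0$, consider the following conditions on a characteristic:
\begin{align}
&\sT\sT^*\leq\oa\,\Id+k\,\sR_{Y^2}\qquad\text{and}\qquad F\geq\ub\,I-kY^2,\label{up}\\
&\sT\sT^*\geq\ua\,\Id-k\,\sR_{Y^2}.\label{low}
\end{align}

\begin{lem}\label{lem-C}
Assume that $\delta:=\ub-r\ua-20r(\oa-\ua)>0$. Let $\chi_0,\chi_1$ be characteristics with $Y_0,Y_1>0$. Suppose that $\chi_s:=(1-s)\chi_0+s\chi_1$ satisfies \eqref{up} and \eqref{low} for all $s\in[0,1]$. Then
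\[
\Gamma(\chi_0,\chi_1)\leq c\,\big(k\,\|Y_1-Y_0\|^2+\|\sT_1-\sT_0\|^2+\|F_1-F_0\|^2\big),
\]
where $c$ depends only on $r$, $\oa$ and $\delta$.
\end{lem}

\begin{proof}
Fix $Y>0$ and $H\in\Sa_r$, and abbreviate $\sigma=\sigma_Y(W)$ and $\dot\sigma=(\partial\sigma_Y)(W)$. Consider the two quadratic forms in $W$
\[
\Qa(W):=\|\dot\sigma\|^2-4\langle\sigma\zeta,\dot\sigma\rangle+2\langle\sigma^2,\Ka\rangle,\qquad
\Na(W):=3\|\dot\sigma\|^2+4\langle\sigma^2,\Ka\rangle .
\]
By \eqref{K} we have $\|\sigma\zeta\|^2=\langle\sigma^2,\zeta^2\rangle\leq\langle\sigma^2,\Ka\rangle$. It follows that
\begin{equation}\label{QN}
|\Qa|\leq\Na\qquad\text{and}\qquad\|\dot\sigma-2\sigma\zeta\|^2\leq2\,\Na .
\end{equation}

\emph{Step 1: differentiation along the segment.} Take $H=Y_1-Y_0$, and evaluate all quantities at $\chi_s$. The derivative of $s\mapsto\sigma_{Y_s}(W_s)$ is $\dot\sigma+u$, where $u:=\sigma_{Y_s}(W_1-W_0)$. By Lemma~\ref{lem-der},
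\[
\Big\langle H,\frac{d}{ds}\mu(\chi_s)\Big\rangle=\langle\zeta,F_1-F_0\rangle-2\,\bE\langle\sigma\zeta,\dot\sigma+u\rangle-\langle F_s-\bE\sigma^2,\Ka\rangle .
\]
Jensen's inequality gives $\Gamma(\chi_0,\chi_1)\leq\int_0^1\gamma_s\,ds$, where
\begin{align}
\gamma_s&:=\bE\|\dot\sigma+u\|^2+2\Big\langle H,\frac{d}{ds}\mu(\chi_s)\Big\rangle\nonumber\\
&\phantom{:}=\Qa[\sC_s]-2\langle F_s,\Ka\rangle+\bE\big[\|u\|^2+2\langle u,\dot\sigma-2\sigma\zeta\rangle\big]+2\langle\zeta,F_1-F_0\rangle\label{gam}
\end{align}
and $\sC_s=\sT_s\sT_s^*$.

\emph{Step 2: reference covariances.} We claim that for all $Y>0$ and $H\in\Sa_r$,
\begin{equation}\label{three}
\Qa[\Id]\leq r\,\Ba,\qquad \Na[\Id]\leq20\,r\,\Ba,\qquad \Na[\sR_{Y^2}]\leq16\,r^2\|H\|^2 .
\end{equation}
Apply Lemma~\ref{lem-T} to $Y$ and $Y+sH$ with $b=rI$, divide by $s^2$, and let $s\to0$. By the computation in Step 1, the limit is $\Qa[\Id]-2r\tr\Ka$. This gives the first bound.

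Next take $W=\sB$ and put $D^2=\bE\|\dot\sigma\|^2$. By \eqref{sig} and \eqref{K},
\[
\bE\|\sigma\zeta\|^2\leq r\Ba/4\qquad\text{and}\qquad0\leq\bE\langle\sigma^2,\Ka\rangle\leq r\Ba/2 .
\]
The first bound therefore implies $D^2\leq r\Ba+2D\sqrt{r\Ba}$. Hence $D^2\leq6r\Ba$, and the second bound follows.

Finally, for $W=\sB Y$, estimates \eqref{dsig}, \eqref{sig} and \eqref{K} give $\Na[\sR_{Y^2}]\leq(12r^2+4r)\|H\|^2$.

\emph{Step 3: conclusion.} Write $\sC_s=\ua\,\Id-k\sR_{Y_s^2}+\widetilde\sC$. By assumption, $0\leq\widetilde\sC\leq(\oa-\ua)\Id+2k\sR_{Y_s^2}$. Using \eqref{QN}, \eqref{three} and \eqref{K}, we find
\[
\Qa[\sC_s]\leq\big(r\ua+20r(\oa-\ua)\big)\Ba+48r^2k\|H\|^2,\qquad
-2\langle F_s,\Ka\rangle\leq-\ub\,\Ba+k\|H\|^2 .
\]
The first two terms of \eqref{gam} thus contribute at most $-\delta\Ba+49r^2k\|H\|^2$. For any $\theta\in\,]0,1]$, the remaining terms are bounded by
\[
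2\theta\big(20r\oa\,\Ba+16r^2k\|H\|^2\big)+2(1+\theta^{-1})\|\sT_1-\sT_0\|^2+\frac\delta2\,\Ba+\frac1{2\delta}\|F_1-F_0\|^2 .
\]
Choose $\theta$ with $40r\oa\theta\leq\delta/2$. The total coefficient of $\Ba$ is then non-positive, and the lemma follows.
\end{proof}

\subsection{Passing Through the Boundary}

Formula \eqref{dY} is valid only on $\Sa_r^+$. The next lemma shows that visits to the boundary, whatever the rank, add nothing to the distance.

\begin{lem}\label{lem-B}
Let $X^0,X^1$ satisfy \eqref{char} with the same $B$ and $A$, and let $\tau$ be a stopping time. Assume that on $[0,\tau[$ both characteristics are bounded by a constant and satisfy \eqref{up} with $\ub\geq r\oa$. Then almost surely $X^0_s,X^1_s>0$ for almost every $s<\tau$. Moreover, with $\dist_t:=\dist(X^0_t,X^1_t)$,
\begin{equation}\label{two}
\EE\big[e^{-\varrho(t\wedge\tau)}\dist_{t\wedge\tau}^2\big]\leq\EE[\dist_0^2]+\EE\int_0^{t\wedge\tau}e^{-\varrho s}\,\Gamma(\chi^0_s,\chi^1_s)\,ds .
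\end{equation}
\end{lem}

\begin{proof}
Let $0<\epsilon\leq1$. The map $x\mapsto(x+\epsilon I)^{1/2}$ is smooth on a neighbourhood of $\Sa_r^0$. For either process, It\^o's formula gives
\[
dY^\epsilon=\sigma^\epsilon_Y(\sT(dB))+\big[\mu^\epsilon+\sigma_Y^\epsilon(YA')\big]dt,\qquad
\mu^\epsilon:=\La_{Y^\epsilon}^{-1}\big(F-\bE\,\sigma^\epsilon_Y(W)^2\big).
\]
By \eqref{sig}, every coefficient except $\mu^\epsilon$ is bounded on $[0,\tau[$, uniformly in $\epsilon$. The matrix $\bE\,\sigma^\epsilon_Y(W)^2$ is linear and increasing in the covariance of $W$. So \eqref{sig} and \eqref{up} give
\[
F-\bE\,\sigma^\epsilon_Y(W)^2\geq(\ub-r\oa)I+\oa\,\epsilon\,(Y^\epsilon)^{-2}-(2r+1)k\,Y^2 .
\]
Applying $\La_{Y^\epsilon}^{-1}$, we obtain
\begin{equation}\label{mulow}
2\mu^\epsilon\geq(\ub-r\oa)(Y^\epsilon)^{-1}+\oa\,\epsilon\,(Y^\epsilon)^{-3}-cI\geq-cI .
\end{equation}
If $X$ is singular, then $\sqrt\epsilon$ is an eigenvalue of $Y^\epsilon$. Hence
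\[
2\tr\mu^\epsilon\geq\big(\ub-(r-1)\oa\big)\,\epsilon^{-1/2}\,1_{\det X=0}-c,\qquad\text{where }\ub-(r-1)\oa>0.
\]
Taking traces and expectations in the equation for $Y^\epsilon$ gives $\EE\int_0^{t\wedge\tau}1_{\det X_s=0}\,ds\leq c\sqrt\epsilon$. The first assertion follows by letting $\epsilon\to0$.

Now apply It\^o's formula to $e^{-\varrho t}\|Y^{1,\epsilon}_t-Y^{0,\epsilon}_t\|^2$. The stopped martingale part has a bounded integrand. The only term of the drift that may be unbounded is $2e^{-\varrho t}\langle Y^{1,\epsilon}-Y^{0,\epsilon},\mu^{1,\epsilon}-\mu^{0,\epsilon}\rangle$. For $\{i,j\}=\{0,1\}$, we have
\begin{equation}\label{crude}
2\langle Y^{i,\epsilon},\mu^{i,\epsilon}\rangle=\tr\big(F^i-\bE\,\sigma^\epsilon_{Y^i}(W^i)^2\big)\leq\tr F^i,\qquad
-\langle Y^{j,\epsilon},\mu^{i,\epsilon}\rangle\leq c\,\tr Y^{j,\epsilon},
\end{equation}
where the second bound comes from \eqref{mulow}. So the drift is bounded \emph{above} on $[0,t\wedge\tau[$, uniformly in $\epsilon$.

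At almost every time $s<\tau$ both matrices are invertible. At such a time the drift converges as $\epsilon\to0$, and by \eqref{lin} its limit is at most $e^{-\varrho s}\Gamma(\chi^0_s,\chi^1_s)$. The reverse Fatou lemma now gives \eqref{two}.
\end{proof}

\subsection{A Liouville Formula}

The formula of \cite{BD} for $\log\det X$ is the limiting case $\theta\to0$ of the following computation for $\theta^{-1}\tr(X^\theta)$.

\begin{lem}\label{lem-L}
Let $X$ satisfy \eqref{char} with $X_0=x$, $F_t=b\geq\alpha I$ and $\sT_t(V)=K_t'V$, where $\|K_t\|_2\leq1$. Assume that $X_t>0$ for all $t>0$. Let $n\geq1$, and let $\theta\in\,]0,1[$ satisfy $2\theta>r+1-\alpha$. Then
\[
\EE\sup_{t\leq T}\|X_t\|^n\leq c\qquad\text{and}\qquad\EE\int_0^T\tr(X_t^{\theta-1})\,dt\leq c,
\]
with constants that do not depend on the process $K$.
\end{lem}

\begin{proof}
The coefficients of \eqref{char} have linear growth, uniformly in $K$. The first bound follows from the Burkholder--Davis--Gundy and Gronwall inequalities.

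Let $\ell(X)=\theta^{-1}\tr(X^\theta)$ and $\varphi(u)=u^{\theta-1}$. In an eigenbasis of $X$, with eigenvalues $x_i$,
\[
\nabla\ell(X)=X^{\theta-1},\qquad\nabla^2\ell(X)(H,H)=\sum_{i,j}\varphi[x_i,x_j]\,H_{ij}^2,
\]
where $\varphi[u,v]\leq0$ is the divided difference of $\varphi$. The noise is $H=Z'\sB+\sB'Z$ with $Z=KX^{1/2}$. Since $Z'Z\leq X$, we have $\bE H_{ij}^2\leq x_i+x_j$ for $i\neq j$, and $\bE H_{ii}^2\leq4x_i$. For $u>v$,
\[
(u+v)\,\varphi[u,v]+\varphi(u)+\varphi(v)=2\,\frac{u^\theta-v^\theta}{u-v}\geq0 .
\]
Therefore $\frac12\bE\,\nabla^2\ell(X)(H,H)\geq\big(2(\theta-1)-(r-1)\big)\tr(X^{\theta-1})$. The drift of $\ell(X_t)$ is thus at least
\[
(\alpha-r-1+2\theta)\,\tr(X_t^{\theta-1})+2\tr(AX_t^\theta).
\]
Integrate over $[s,T]$ with $s>0$, localise the martingale part, and take expectations. The function $\ell$ is non-negative, and the moment bound controls $\ell(X_t)$ and $\tr(AX_t^\theta)$. We conclude by letting $s\to0$.
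\end{proof}

\section{Proofs of the Main Theorems}\label{sec-proofs}

\subsection{Proof of Theorem~\ref{theo-W} and Proposition~\ref{prop-sharp}}\label{pf-W}

Let $X^0,X^1$ solve \eqref{W} with the same Brownian motion, from $x$ and $\overline x$. Their characteristics $(Y^i_t,\Id,b)$ satisfy \eqref{up} with $\oa=1$, $\ub=r$ and $k=0$. Let $\tau_n$ be the first time at which $\|X^0_t\|+\|X^1_t\|\geq n$. Lemmas~\ref{lem-B} and~\ref{lem-T} give
\[
\EE\big[e^{-\varrho(t\wedge\tau_n)}\dist^2_{t\wedge\tau_n}\big]\leq\dist(x,\overline x)^2 .
\]
By Fatou's lemma, $\EE[\dist_t^2]\leq e^{\varrho t}\dist(x,\overline x)^2$. Taking $x=\overline x$ proves pathwise uniqueness. Weak solutions exist by \cite{CFMT}. Weak existence and pathwise uniqueness together imply strong existence \cite{YW}, so Theorem~\ref{theo-W} is proved.

For the proposition, let $Y=\mathrm{diag}(y_1,\ldots,y_r)>0$. The computation \eqref{diag} in the Appendix, with $\epsilon=0$, gives
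\[
\mu(Y,\Id,\alpha I)_{11}=\frac{\alpha-r}{2y_1}+\sum_{j\neq1}\frac{y_j}{(y_1+y_j)^2}.
\]
Take $x^{1/2}=\mathrm{diag}(y,1,\ldots,1)$ and $\overline x^{1/2}=\mathrm{diag}(2y,1,\ldots,1)$. Then $\dist(x,\overline x)^2=y^2$, and the initial value $\Gamma_0$ of the two-point drift satisfies
\[
\Gamma_0\geq\frac{r-\alpha}{2}-2(r-1)y .
\]
Choose $y>0$ so small that $\Gamma_0>\vartheta y^2$. Let $\tau$ be the exit time of the pair from a compact neighbourhood of $(x,\overline x)$ in $\Sa_r^+\times\Sa_r^+$. The coefficients are bounded there, so $\PP(\tau\leq t)=o(t)$. By \eqref{dY},
\[
\EE[\dist_t^2]\geq\EE[\dist^2_{t\wedge\tau}]-c\,\PP(\tau\leq t)=y^2+\Gamma_0\,t+o(t),
\]
which exceeds $e^{\vartheta t}y^2$ for small $t>0$.\qed

\subsection{Proof of Theorem~\ref{theo-GW}}\label{pf-GW}

Here $A=0$ in \eqref{char}, and the characteristic at a state $x$ is $\chi(x)=(x^{1/2},\,V\mapsto VG(x),\,F(x))$. Fix $x\in\Oa$.

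Suppose first that $x$ is singular. By \eqref{H}, we can choose constants with $\delta>0$ such that $\oa>\Lambda(x)$, such that $0<\ub<v'F(x)v$ for all unit $v\in\ker x$, and such that either $0<\ua<\lambda(x)$ or $\ua=0$. If $x$ is invertible, take $\ua=\oa=0$ and $\ub=1$. In both cases $\ub\geq r\oa$.

A symmetric matrix that is positive definite on $\ker x$ becomes positive definite when a large multiple of $x$ is added. So for large $k$,
\[
G(x)'G(x)<\oa\,I+kx,\qquad F(x)>\ub\,I-kx,\qquad G(x)'G(x)>\ua\,I-kx .
\]
The last inequality is needed only when $\ua>0$, since \eqref{low} is automatic otherwise. By continuity, \eqref{up} and \eqref{low} hold on a bounded convex neighbourhood of $\chi(x)$.

Let $U\subset\Oa$ be a relatively open neighbourhood of $x$ that $\chi$ maps into this convex set, and on which $G$ and $F$ are Lipschitz for $\dist$. Lemma~\ref{lem-C} yields
\[
\Gamma(\chi(x_0),\chi(x_1))\leq c\,\dist(x_0,x_1)^2\qquad\text{for all }x_0,x_1\in U\cap\Sa_r^+ .
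\]
Consider two solutions with a common initial value in $U$, and let $\tau$ be the first time at which one of them leaves $U$. Lemma~\ref{lem-B} gives $\EE[\dist^2_{t\wedge\tau}]\leq c\int_0^t\EE[\dist^2_{s\wedge\tau}]\,ds$. By Gronwall's lemma the solutions agree on $[0,\tau]$.

Cover $\Oa$ by countably many such sets $U_m$. For each $m$ and each rational $q\geq0$, apply the last result after time $q$, conditionally on the event $\{X^0_q=X^1_q\in U_m\}$ when it has positive probability. Almost surely on this event, the solutions agree from time $q$ until one of them leaves $U_m$.

Suppose that $\xi:=\inf\{t:X^0_t\neq X^1_t\}$ is smaller than the exit time from $\Oa$. Then $X^0_\xi=X^1_\xi\in U_m$ for some $m$. By continuity, there are a rational $q\leq\xi$ and a time $\xi'>\xi$ such that both paths stay in $U_m$ on $[q,\xi']$. They then agree on $[q,\xi']$, which contradicts the definition of $\xi$.\qed

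\subsection{Proof of Theorem~\ref{theo-scheme}}\label{pf-scheme}

Write $\widehat X_t=Z_t'Z_t+P_t$ as in \eqref{scheme}. Between grid points,
\[
dZ_t=dB_t+Z_tA'\,dt,\qquad\partial_tP_t=b-rI+AP_t+P_tA' .
\]
The process $\widehat X$ is continuous, and it is positive definite for $t>0$ because $b>rI$. It satisfies
\[
d\widehat X_t=Z_t'\,dB_t+dB_t'\,Z_t+(b+A\widehat X_t+\widehat X_tA')\,dt .
\]
Put $\widehat Y_t=\widehat X_t^{1/2}$ and $K_t=Z_t\widehat Y_t^{-1}$. Then $\|K_t\|_2\leq1$, and $\widehat X$ has characteristics $\widehat\chi_t=(\widehat Y_t,\,V\mapsto K_t'V,\,b)$. Let $\chi_t=(\phi_t(x)^{1/2},\Id,b)$. Both characteristics satisfy \eqref{up} with $\oa=1$, $\ub=\alpha$ and $k=0$.

\emph{Step 1: stability.} We show that, whenever both matrices are invertible,
\begin{equation}\label{stab}
\Gamma(\chi_t,\widehat\chi_t)\leq c\,\|K_t-I\|^2 .
\end{equation}
Set $\kappa_0=\frac12\wedge\frac{\alpha-r}{80r}$. If $\|K_t-I\|\leq\kappa_0$, the singular values of $I+s(K_t-I)$ lie in $[1-\kappa_0,1]$ for $s\in[0,1]$. Lemma~\ref{lem-C} then applies with $\ua=1-2\kappa_0$ and $\delta\geq(\alpha-r)/2$, and it gives \eqref{stab}.

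Otherwise we use a crude bound. By \eqref{sig}, both $\mu(\chi_t)$ and $\mu(\widehat\chi_t)$ are positive semi-definite. Arguing as in \eqref{crude}, we get $\Gamma\leq8r^2+2\tr b$. Since $\|K_t-I\|>\kapp_0$ in this case, \eqref{stab} holds again.

Lemma~\ref{lem-B}, localised as in Section~\ref{pf-W}, now yields
\begin{equation}\label{err}
\sup_{t\leq T}\EE\big[\dist(\phi_t(x),\widehat X_t)^2\big]\leq c\,\EE\int_0^T\|K_t-I\|^2dt .
\end{equation}

\emph{Step 2: consistency.} Let $t\in\,]t_n,t_{n+1}]$ and $\Delta_t:=\|Z_t-\widehat Y_t\|$. The square root is operator monotone, so $\widehat Y_t\geq|Z_t|$. Hence
\[
\big\|\widehat Y_t-|Z_t|\big\|^2\leq\big\langle\widehat Y_t-|Z_t|,\widehat Y_t+|Z_t|\big\rangle=\tr P_t\leq ch .
\]
By \eqref{AYK} we also have $\big\||Z_t|-\widehat Y_{t_n}\big\|\leq\sqrt2\,\|Z_t-\widehat Y_{t_n}\|$. Thus
\[
\Delta_t\leq(1+\sqrt2)\,\|Z_t-\widehat Y_{t_n}\|+c\sqrt h .
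\]
By \eqref{scheme} and the moment bound of Lemma~\ref{lem-L}, $\EE[\Delta_t^{2m}]\leq c\,h^m$ for each $m\geq1$. In particular, for each $\nu\in\,]0,1[$, Markov's inequality gives $\PP(\Delta_t^2>h^{1-\nu})\leq ch$.

The assumption on $\gamma$ allows us to choose $\theta,\nu\in\,]0,1[$ with
\[
2\theta>r+1-\alpha\qquad\text{and}\qquad(1-\nu)(1-\theta)\geq2\gamma .
\]
Since $K_t-I=(Z_t-\widehat Y_t)\widehat Y_t^{-1}$, on the event $\{\Delta_t^2\leq h^{1-\nu}\}$ we have
\[
\|K_t-I\|^2\leq(4r)\wedge\big(h^{1-\nu}\tr\widehat X_t^{-1}\big)\leq(4r)^\theta\,h^{2\gamma}\,\tr(\widehat X_t^{\theta-1}).
\]
On the complementary event we use $\|K_t-I\|^2\leq4r$. By Lemma~\ref{lem-L}, the right side of \eqref{err} is at most $c\,h^{2\gamma}$.

Finally, $\|x_1-x_0\|\leq(\|x_0^{1/2}\|_2+\|x_1^{1/2}\|_2)\,\dist(x_0,x_1)$ on $\Sa^0_r$. The bound on $\EE\|\phi_t(x)-\widehat X_t\|$ follows from the Cauchy--Schwarz inequality and the moment bounds.\qed

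\appendix
\section{Appendix}

Matrix entries are taken in an orthonormal eigenbasis of $Y$, with eigenvalues $y_i$. The law of $\sB$ is the same in every such basis.

\subsection{Proof of \eqref{sig} and \eqref{AYK}}

Let $s_i=(y_i^2+\epsilon)^{1/2}$. Then $\sigma^\epsilon_Y(W)_{ij}=(y_iW_{ij}+y_jW_{ji})/(s_i+s_j)$. By Jensen's inequality, the square of this entry is at most $(s_iW_{ij}^2+s_jW_{ji}^2)/(s_i+s_j)$. Summing over $i,j$ proves the first bound in \eqref{sig}.

For $W=\sB$ and for $W=\sB Y$, the entries of $\sigma_Y^\epsilon(W)$ with $i\leq j$ are independent and centred. So $\bE\,\sigma_Y^\epsilon(W)^2$ is diagonal. For $W=\sB$,
\begin{equation}\label{diag}
\big(\bE\,\sigma^\epsilon_Y(\sB)^2\big)_{ii}=\frac{y_i^2}{s_i^2}+\sum_{j\neq i}\frac{y_i^2+y_j^2}{(s_i+s_j)^2}\leq r-\frac{\epsilon}{s_i^2}.
\end{equation}
For $W=\sB Y$, the $(i,j)$ entry is $y_iy_j(\sB_{ij}+\sB_{ji})/(s_i+s_j)$, and its variance is at most $2y_i^2$. This proves \eqref{sig}.

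Let $S,T$ be symmetric matrices with orthonormal eigenvectors $u_i,v_j$ and eigenvalues $a_i,b_j$. Then
\[
\big\||S|-|T|\big\|^2=\sum_{i,j}(|a_i|-|b_j|)^2(u_i'v_j)^2\leq\sum_{i,j}(a_i-b_j)^2(u_i'v_j)^2=\|S-T\|^2 .
\]
Apply this to $S=\left(\begin{smallmatrix}0&M\\M'&0\end{smallmatrix}\right)$ and $T=\left(\begin{smallmatrix}0&N\\N'&0\end{smallmatrix}\right)$. As $|S|=\mathrm{diag}(|M'|,|M|)$, and likewise for $T$, we obtain \eqref{AYK}.\qed

\subsection{Proof of Lemma~\ref{lem-der}}

Since $H=Y\zeta+\zeta Y$, we have $\La_Y(\Ka)=\zeta H+H\zeta$. Let $E=\La_Y^{-1}(F)$. Differentiating $YE+EY=F$ gives $\partial E=-\La_Y^{-1}(HE+EH)$. Hence
\[
\langle H,\partial E\rangle=-\langle\zeta,HE+EH\rangle=-\langle E,\La_Y(\Ka)\rangle=-\langle F,\Ka\rangle .
\]
The bound $\Ka\geq\zeta^2$ holds because $\La_Y^{-1}$ preserves the order. The rest of \eqref{K} follows by symmetrising in $(i,j)$ in the formulae
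\[
\zeta_{ij}=\frac{H_{ij}}{y_i+y_j},\qquad\Ka_{ii}=\sum_j\frac{H_{ij}^2}{y_i(y_i+y_j)},\qquad\Ba=\sum_{i,j}\frac{H_{ij}^2}{y_iy_j}.
\]

Now write $\sigma=\sigma_Y(W)$ and $\Omega=\Omega_Y(W)=-\Omega'$. Comparing entries shows that $W-\sigma=\Omega Y$. Differentiating $Y\sigma+\sigma Y=YW+W'Y$ at fixed $W$, we get
\[
\La_Y(\partial\sigma)=H(W-\sigma)+(W'-\sigma)H=H\Omega Y-Y\Omega H .
\]
This says that $\partial\sigma=-\sigma_Y(\Omega H)$. For $W=NY$ or $W=YN$, the entry $\Omega_{ij}$ is a convex combination of $N_{ij}$ and $-N_{ji}$. So $\|\Omega\|\leq\sqrt2\|N\|$, and \eqref{dsig} follows from \eqref{sig}.\qed

\end{document}
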